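\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\sign}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\Sigma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A Short Derivation of the Basic Orders\\ for Defect Two Blocks of $\Z_p\Sym_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
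Eisele found explicit generators for the basic order of every defect two block of a symmetric
group over the $p$-adic integers. We give a short proof of his theorem, using a degree function
that comes from the bilinear forms on the Specht lattices.
\end{abstract}

\section{Introduction and Outline}

In a defect two block of a symmetric group, all Specht modules are multiplicity-free modulo $p$
(Scopes \cite{Scopes}). The projections of such a block to its Wedderburn components can
therefore be described by exponent matrices, in the sense of Plesken \cite{Plesken}. To know the
block itself one must also know how these projections are glued together. Nebe \cite{Nebe} solved
this problem for the principal block of $\Z_p\Sym_{2p}$. Eisele \cite[Theorem 5.14]{Eisele}
solved it for all defect two blocks, by writing down a generator of the basic order for each vertex
and each arrow of the $\Ext$-quiver. We reprove his result, in full generality, as
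Theorem~\ref{thm_main}.

The proof in \cite{Eisele}, which is the only one known to us, first describes the submodule
structure of the Specht modules with the help of a duality theorem of Fayers \cite{Fayers}. It
then computes the exponent matrices and the $\Ext$-quivers of all the projections, and it identifies
the square of the radical by means of a separate theorem on amalgamation depths in commutative
symmetric orders.

We work instead with a \emph{degree} on the algebra spanned by the basic order. The degree of a
multiple $x$ of a matrix unit is the $p$-adic valuation of $xx^*$, where $*$ is induced by
$g\mapsto g^{-1}$. Elements of the radical have degree at least one, and every element of degree at
least three lies in the order (Section~\ref{sec_degree}). This gives all exponent matrices by one
formula, and it shows that an element of degree one is never in the square of the radical. The
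embedding of a Specht lattice into its permutation lattice gives one more inequality, for the degree
of the leading component of an element (Section~\ref{sec_leading}). That inequality locates the arrows,
and the theorem follows (Section~\ref{sec_generators}). The amalgamation theorem, Fayers's theorem, the
semisimplicity of the Jantzen-Schaper layers and the structure theory of graduated orders are not needed,
and no statement of \cite{Eisele} is assumed.

Several ideas are borrowed. Restricting exponent matrices by self-duality and by an involution
is the method of \cite{Plesken,Nebe,Eisele}. The two uses of the bipartition and the use of the trace
in Theorem~\ref{thm_edges}, as well as the lexicographic rescaling in Theorem~\ref{thm_main}, are adapted
from \cite{Eisele}. Theorem~\ref{thm_leading} can be viewed as a form of the cellularity of Murphy's basis
\cite{Murphy}, and its bound is analogous to the degrees of the graded cellular basis of Hu and Mathas
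\cite{HuMathas}; we prove it directly. Apart from textbook material, our proof depends only on the
following results, all of which enter the proof in \cite{Eisele} too.

\begin{remark}[Known facts]\label{known}
Let $p$ be odd, and consider a block of $p$-weight two.
\begin{enumerate}
\item[(i)] Every decomposition number is $0$ or $1$, every off-diagonal Cartan number is at most $2$,
and $\Ext^1$ between two simple modules has dimension at most $1$ (see \cite{Scopes}).
\item[(ii)] For a partition $\lambda$ in the block put $\sigma(\lambda)=(-1)^{l_1+l_2}$, where $l_1,l_2$
are the leg lengths of two rim $p$-hooks whose successive removal leaves the core. If
$\Ext^1(D^\mu,D^\nu)\neq 0$, then $\sigma(\mu)\neq\sigma(\nu)$ (see \cite[Theorem 3.2]{ChuangTan} and
\cite[Proposition 2.2]{FayersTan}). In particular the $\Ext$-quiver has neither loops nor triangles.
\item[(iii)] For $p$-regular $\mu$ we have $\sigma(\mu^{M\top})=\sigma(\mu)$, where $\mu^{M\top}$ is the
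transpose of the Mullineux conjugate of $\mu$. Indeed even $|l_1-l_2|$ is the same for both partitions
(see \cite[Section 4]{Richards}, or the summary in \cite[3.1]{DanzErdmann}).
\end{enumerate}
\end{remark}

\section{Notation}

Throughout, $p$ is an odd prime and $(k,\OO,K)$ is a $p$-modular system in which the complete discrete
valuation ring $\OO$ has maximal ideal $p\OO$. The valuation is written $v$, with $v(p)=1$. We fix a block
$B$ of $\OO\Sym_n$ of defect two, that is, of $p$-weight two. The letters $\lambda,\eta$ stand for partitions
in $B$, and $\mu,\nu,\gamma$ for $p$-regular ones. The order $<$ is the lexicographic order. Groups act on the right.

As in \cite{James}, the Specht lattice $S^\lambda$ over $\OO$ is a sublattice of the permutation lattice
$M^\lambda$, on which the tabloids are orthonormal for an invariant form $(-,-)$. Subscripts $K$ and $k$ indicate
change of scalars, and $S^{\lambda\sharp}\supseteq S^\lambda$ is the dual lattice in $S^\lambda_K$. We write
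$d_\lambda=\dim S^\lambda_K$, and $\eps^\lambda$ for the central primitive idempotent belonging to $S^\lambda_K$.
The simple modules are the $D^\mu$, and $D^{\mu^M}\cong D^\mu\otimes\sign$. Following \cite{Eisele} we put
\[
c_\mu=\{\lambda \mid [S^\lambda_k:D^\mu]\neq0\},\qquad r_\lambda=\{\mu\mid [S^\lambda_k:D^\mu]\neq 0\}.
\]
Thus the Cartan numbers are the $|c_\mu\cap c_\nu|$. We call $\mu$ and $\nu$ \emph{adjacent} if
$\Ext^1_{k\Sym_n}(D^\mu,D^\nu)\neq0$. This relation is symmetric because the simple modules are self-dual.

\begin{defi}
The \emph{Jantzen-Schaper filtration} of $S^\lambda_k$ consists of the images $S^\lambda_k(i)$ of the lattices
$S^\lambda\cap p^iS^{\lambda\sharp}$, for $i\geq0$. For $\mu\in r_\lambda$, let $j^\lambda_\mu$ be the unique $i$ such that
$D^\mu$ occurs in $S^\lambda_k(i)/S^\lambda_k(i+1)$.
\end{defi}

\begin{remark}\label{textbook}
We use the following standard facts from \cite{James}.
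\begin{enumerate}
\item[(a)] The layer $S^\lambda_k/S^\lambda_k(1)$ is $D^\lambda$ for $p$-regular $\lambda$, and zero otherwise
(\S 11). So $j^\lambda_\mu=0$ if and only if $\lambda=\mu$.
\item[(b)] In the dominance order, and hence lexicographically, $\mu$ is the greatest element of $c_\mu$ (\S 12).
Tensoring with $\sign$ shows that $\mu^{M\top}$ is the least.
\item[(c)] We have $M^\lambda\cap S^\lambda_K=S^\lambda$ (\S 8). All constituents of the orthogonal complement of
$S^\lambda_K$ in $M^\lambda_K$ are labelled by partitions greater than $\lambda$ (\S 4).
\item[(d)] As $p$ is odd, $S^\lambda_k$ is indecomposable (Corollary 13.18).
\item[(e)] By the hook formula (\S 20) we have $v(d_\lambda/n!)=-2$, since in weight two exactly two hook lengths are
divisible by $p$, and each of them is $p$ or $2p$.
\end{enumerate}
\end{remark}

\section{Degrees on the Basic Order}\label{sec_degree}

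Let $*$ be the anti-automorphism of $K\Sym_n$ with $g^*=g^{-1}$. It fixes each $\eps^\lambda$, it preserves $B$,
and it takes adjoints with respect to any invariant form. The first lemma is well known
(cf.\ \cite[Corollary 24]{AbramenkoNebe}).

\begin{lemma}\label{lemma_idem}
There are pairwise orthogonal idempotents $e_\mu=e_\mu^*\in B$ such that $e_\mu B$ is a projective cover of $D^\mu$.
\end{lemma}
\begin{proof}
Each $D^\mu$ carries a non-degenerate invariant symmetric form. As $p$ is odd it contains a non-isotropic line.
The orthogonal projection onto that line is a $*$-fixed primitive idempotent of
$B/\Jac(B)=\bigoplus_\mu\End_k(D^\mu)$. Lift these projections one at a time. If $f$ is the sum of the lifts
found so far, choose a preimage $a\in(1-f)B(1-f)$ of the next one and replace it by $(a+a^*)/2$. The iteration
$a\mapsto 3a^2-2a^3$ then converges to a $*$-fixed idempotent lift orthogonal to $f$.
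\end{proof}

Put $e=\sum_\mu e_\mu$. Then $\Lambda=eBe$ is a basic order of $B$, and $\Lambda^*=\Lambda$. With $J=\Jac(\Lambda)$ we have
$\Lambda=\sum_\mu\OO e_\mu+J$, and (see \cite[Proposition 2.4.3]{Benson})
\begin{equation}\label{eq_ext}
\dim_k\, e_\mu\bigl(J/(J^2+p\Lambda)\bigr)e_\nu=\dim_k\Ext^1_{k\Sym_n}(D^\mu,D^\nu).
\end{equation}

For $\mu\in r_\lambda$ the lattice $S^{\lambda\sharp}e_\mu$ has rank one. Choose a generator $b^\lambda_\mu$. Then
\begin{equation}\label{eq_norm}
S^\lambda e_\mu=p^{j^\lambda_\mu}\,\OO\, b^\lambda_\mu
\qquad\text{and}\qquad
v\bigl((b^\lambda_\mu,b^\lambda_\mu)\bigr)=-j^\lambda_\mu .
\end{equation}
Indeed, if $S^\lambda e_\mu=p^j\OO b^\lambda_\mu$, then $S^\lambda_k(i)e_\mu\neq0$ exactly when $i\leq j$, which gives the first
equation. The second holds because $e_\mu$ is self-adjoint, so that $S^\lambda e_\mu$ and $S^{\lambda\sharp}e_\mu$ are dual
lattices in the line $S^\lambda_Ke_\mu$.

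The vectors $b^\lambda_\mu$ with $\mu\in r_\lambda$ form a basis of $S^\lambda_Ke$. They identify
\[
A:=K\Lambda=\bigoplus_\lambda\End_K(S^\lambda_Ke)\qquad\text{with}\qquad\bigoplus_\lambda K^{r_\lambda\times r_\lambda}.
\]
Let $\eps^\lambda_{\mu\nu}$ be the matrix unit that sends $b^\lambda_\mu$ to $b^\lambda_\nu$. In particular
$e_\mu=\sum_{\lambda\in c_\mu}\eps^\lambda_{\mu\mu}$.

Let $T(a)$ be the coefficient of $1$ in $a\in K\Sym_n$. This is the regular character divided by $n!$, and
$T(ag)=T(a\cdot ege)$ for $a\in A$ and $g\in\Sym_n$. Hence
\begin{equation}\label{eq_dual}
T(\eps^\lambda_{\mu\nu})=\delta_{\mu\nu}\,\frac{d_\lambda}{n!}
\qquad\text{and}\qquad
\Lambda=\{a\in A\mid T(a\Lambda)\subseteq\OO\}.
\end{equation}

\begin{defi}
For $a\in K$ put
\[
\deg(a\,\eps^\lambda_{\mu\nu})=2v(a)+j^\lambda_\mu-j^\lambda_\nu .
\]
The \emph{degree} of an arbitrary element of $A$ is the least degree of its terms, and $A_i$ is the $\OO$-module of
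all elements of degree at least $i$. Clearly $A_iA_l\subseteq A_{i+l}$ and $pA_i=A_{i+2}$.
\end{defi}

The adjoint of $\eps^\lambda_{\mu\nu}$ is
$(b^\lambda_\nu,b^\lambda_\nu)(b^\lambda_\mu,b^\lambda_\mu)^{-1}\eps^\lambda_{\nu\mu}$. So for
$x\in K\eps^\lambda_{\mu\nu}$, equation \eqref{eq_norm} gives
\begin{equation}\label{eq_star}
\deg x^*=\deg x\qquad\text{and}\qquad xx^*=c\,\eps^\lambda_{\mu\mu}\ \text{ with }\ v(c)=\deg x.
\end{equation}

\begin{lemma}\label{lemma_degree}
\begin{enumerate}
\item[(i)] $J\subseteq A_1$. Hence $\Lambda\subseteq A_0$ and $J^2+p\Lambda\subseteq A_2$.
\item[(ii)] $T(A_3)\subseteq\OO$ and $A_3\subseteq\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $x\in e_\mu Je_\nu$, then $xx^*$ lies in the radical of $e_\mu\Lambda e_\mu$. The coefficient of
$\eps^\lambda_{\mu\mu}$ is a homomorphism from this order onto $\OO$, so it maps $xx^*$ into $p\OO$.
By \eqref{eq_star}, every term of $x$ has positive degree.

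(ii) A diagonal term $a\,\eps^\lambda_{\mu\mu}$ has degree $2v(a)$. If it lies in $A_3$, then $v(a)\geq2$, so $T$ maps it
into $\OO$. Thus $T(A_3\Lambda)\subseteq T(A_3)\subseteq\OO$, and \eqref{eq_dual} applies.
\end{proof}

\begin{defi}
Define the \emph{exponent matrix} $m^\lambda\in\Z^{r_\lambda\times r_\lambda}$ and the elements $y^\lambda_{\mu\nu}$ by
\[
\eps^\lambda e_\mu\Lambda e_\nu=\OO\, y^\lambda_{\mu\nu},\qquad
y^\lambda_{\mu\nu}=p^{m^\lambda_{\mu\nu}}\eps^\lambda_{\mu\nu}.
\]
The diagonal entries of $m^\lambda$ are zero.
\end{defi}

\begin{lemma}\label{lemma_exp}
Let $\mu\neq\nu$ lie in $r_\lambda$. Then $\deg y^\lambda_{\mu\nu}\in\{1,2\}$, or equivalently
\begin{equation}\label{eq_exp}
m^\lambda_{\mu\nu}=1+\left\lfloor\frac{j^\lambda_\nu-j^\lambda_\mu}{2}\right\rfloor .
\end{equation}
If $j^\lambda_\mu-j^\lambda_\nu$ is odd, then $\mu$ and $\nu$ are adjacent.
\end{lemma}
\begin{proof}
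Since $\Lambda^*=\Lambda$, the elements $y^\lambda_{\mu\nu}$ and $y^\lambda_{\nu\mu}$ have the same degree $i$. We have $i\geq1$
because $e_\mu\Lambda e_\nu\subseteq J$. If $i\geq3$, then
\[
T(p^{-1}y^\lambda_{\mu\nu}\Lambda)=\OO\cdot T(p^{-1}y^\lambda_{\mu\nu}y^\lambda_{\nu\mu})\subseteq T(A_4)\subseteq\OO .
\]
This puts $p^{-1}y^\lambda_{\mu\nu}$ in $\Lambda$, contrary to the definition of $y^\lambda_{\mu\nu}$. So $i\in\{1,2\}$.
If $j^\lambda_\mu-j^\lambda_\nu$ is odd, then $i=1$. In that case $e_\mu Je_\nu$ is not contained in $A_2$, let alone in
$J^2+p\Lambda$, and \eqref{eq_ext} shows adjacency.
\end{proof}

\begin{corollary}\label{cor_middle}
If $j^\lambda_\mu=1$ for all $\mu\in r_\lambda$, then $|r_\lambda|=1$.
\end{corollary}
\begin{proof}
The vectors $p\,b^\lambda_\mu$ form a basis of $S^\lambda e$, and all off-diagonal entries of $m^\lambda$ equal $1$. So each of these
vectors spans a $\Lambda$-submodule of $S^\lambda_ke$. But this module is indecomposable by Remark~\ref{textbook}(d).
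\end{proof}

\section{A Theorem on Leading Components}\label{sec_leading}

The next estimate brings in the order on partitions.

\begin{theorem}\label{thm_leading}
Let $\mu,\nu\in r_\lambda$, not necessarily distinct. If $x\in e_\mu\Lambda e_\nu$ satisfies $\eps^\eta x=0$ for all
$\eta>\lambda$, then
\[
\deg(\eps^\lambda x)\geq j^\lambda_\mu+j^\lambda_\nu .
\]
\end{theorem}
\begin{proof}
We use Remark~\ref{textbook}(c). As $S^\lambda$ is pure in $M^\lambda$, the linear form $(b^\lambda_\mu,-):S^\lambda\to\OO$
extends to $M^\lambda$, where it equals $(w,-)$ for some $w\in M^\lambda$. The difference $w-b^\lambda_\mu$ is orthogonal to
$S^\lambda_K$, so $x$ annihilates it. Therefore
\[
b^\lambda_\mu x=wx\in S^\lambda_K\cap M^\lambda=S^\lambda .
\]
Write $\eps^\lambda x=a\,\eps^\lambda_{\mu\nu}$. We have shown that $a\,b^\lambda_\nu\in S^\lambda$. By \eqref{eq_norm} this means
$v(a)\geq j^\lambda_\nu$, which is the assertion.
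\end{proof}

\begin{corollary}\label{cor_layers}
We have $j^\lambda_\mu\leq2$, and $j^\lambda_\mu=2$ is possible only for $\lambda=\mu^{M\top}$.
\end{corollary}
\begin{proof}
For the first claim, apply the theorem to $p^2\eps^\lambda_{\mu\mu}$, which has degree four and therefore lies in $\Lambda$.
If $\lambda\neq\mu^{M\top}$, then $c_\mu$ contains some $\eta<\lambda$. The element
\[
z=p\Bigl(\eps^\lambda_{\mu\mu}-\frac{d_\lambda}{d_\eta}\,\eps^\eta_{\mu\mu}\Bigr)\in A_2
\]
satisfies $T(ze_\nu)=0$ for all $\nu$, and $T(zJ)\subseteq T(A_3)\subseteq\OO$. Hence $z\in\Lambda$, and the theorem gives
$2\geq 2j^\lambda_\mu$.
\end{proof}

\section{Generators for Defect Two Blocks}\label{sec_generators}

\begin{theorem}\label{thm_edges}
Let $\mu>\nu$ be adjacent. Then $c_\mu\cap c_\nu=\{\nu,\eta\}$ for some $\eta<\nu$, and $j^\nu_\mu=1$. Moreover there is an
$x\in e_\mu\Lambda e_\nu$ whose components $\eps^\nu x$ and $\eps^\eta x$ both have degree one. They are thus unit multiples of
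$y^\nu_{\mu\nu}$ and $y^\eta_{\mu\nu}$.
\end{theorem}
\begin{proof}
By \eqref{eq_ext} the set $c_\mu\cap c_\nu$ is non-empty. Let $\lambda$ be its greatest element, and choose
$x\in e_\mu\Lambda e_\nu$ with $\eps^\lambda x=y^\lambda_{\mu\nu}$. Theorem~\ref{thm_leading} and Lemma~\ref{lemma_exp} give
\[
j^\lambda_\mu+j^\lambda_\nu\leq\deg y^\lambda_{\mu\nu}\leq2 .
\]
Also $j^\lambda_\mu\geq1$, because $\lambda\leq\nu<\mu$. So $(j^\lambda_\mu,j^\lambda_\nu)$ is $(2,0)$, $(1,1)$ or $(1,0)$.

In the first case $\nu=\lambda=\mu^{M\top}$ by Corollary~\ref{cor_layers}, which Remark~\ref{known}(ii) and (iii) exclude.
In the second case Corollaries~\ref{cor_middle} and~\ref{cor_layers} provide a $\gamma\in r_\lambda$ with
$j^\lambda_\gamma\in\{0,2\}$. By Lemma~\ref{lemma_exp} it is adjacent to both $\mu$ and $\nu$, but there are no triangles.
So the third case holds: $\lambda=\nu$ and $\deg(\eps^\nu x)=1$.

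By \eqref{eq_star}, the element $T(xx^*)\in\OO$ is a sum of terms of valuation $\deg(\eps^\eta x)-2$, one for each
$\eta\in c_\mu\cap c_\nu$. There are at most two terms, and the one for $\nu$ has valuation $-1$. Hence there is a second
term, and it has valuation $-1$ as well.
\end{proof}

We can now prove the main theorem. Recall that the exponents $m^\lambda_{\mu\nu}$ are given by \eqref{eq_exp}.

\begin{theorem}[Eisele]\label{thm_main}
Up to conjugation in $A=\bigoplus_\lambda K^{r_\lambda\times r_\lambda}$, the basic order $\Lambda$ is generated as an
$\OO$-algebra by the idempotents $e_\mu=\sum_{\lambda\in c_\mu}\eps^\lambda_{\mu\mu}$ together with two elements
\[
x_{\mu\nu}=p^{m^\lambda_{\mu\nu}}\eps^\lambda_{\mu\nu}+p^{m^\eta_{\mu\nu}}\eps^\eta_{\mu\nu},
\qquad
x_{\nu\mu}=p^{m^\lambda_{\nu\mu}}\eps^\lambda_{\nu\mu}-\frac{d_\lambda}{d_\eta}\,p^{m^\eta_{\nu\mu}}\eps^\eta_{\nu\mu}
\]
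for each adjacent pair $\mu>\nu$. Here $c_\mu\cap c_\nu=\{\lambda,\eta\}$.
\end{theorem}
\begin{proof}
Interchanging $\lambda$ and $\eta$ only multiplies $x_{\nu\mu}$ by a unit of $\OO$. By Theorem~\ref{thm_edges} we may
therefore take $\lambda=\nu>\eta$.

We first arrange that all $x_{\mu\nu}$ with $\mu>\nu$ lie in $\Lambda$. We are free to multiply the vectors $b^\lambda_\mu$ by units.
This conjugates the matrices representing $\Lambda$ by a diagonal matrix, and changes neither degrees nor exponents.
Run through the adjacent pairs $\mu>\nu$ in increasing order of $\nu$. Given such a pair, take $x$ from
Theorem~\ref{thm_edges}, and rescale first $x$ and then $b^\nu_\mu$ so that
\[
b^\eta_\mu x=p^{m^\eta_{\mu\nu}}b^\eta_\nu\qquad\text{and}\qquad b^\nu_\mu x=p^{m^\nu_{\mu\nu}}b^\nu_\nu .
\]
These equations say that $x=x_{\mu\nu}$. The equations for an earlier pair involve only vectors with upper index less
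than $\nu$, and possibly $b^\nu_\nu$ and some $b^\nu_{\gamma}$ with $\gamma\neq\mu$. So they remain true.

Next, $x_{\mu\nu}^*\in\Lambda$ has two components of degree one. Hence $\Lambda$ contains
$x'=y^\nu_{\nu\mu}+\beta\,y^\eta_{\nu\mu}$ for some $\beta\in\OO^\times$. From
\[
T(x_{\mu\nu}x')=T(p\,\eps^\nu_{\mu\mu}+\beta p\,\eps^\eta_{\mu\mu})=\frac{p\,(d_\nu+\beta d_\eta)}{n!}\in\OO
\]
we get $\beta\equiv-d_\nu/d_\eta \pmod p$. Thus $x_{\nu\mu}-x'\in A_3\subseteq\Lambda$, and $x_{\nu\mu}\in\Lambda$.

Finally, all the $x_{\mu\nu}$ and $x_{\nu\mu}$ lie in $J$ and have degree one, so none of them lies in $J^2+p\Lambda$.
The spaces in \eqref{eq_ext} have dimension at most one and vanish for $\mu=\nu$. Hence our elements span $J/(J^2+p\Lambda)$.
Together with the $e_\mu$ they generate $\Lambda/p\Lambda$, because its radical is nilpotent. By Nakayama's lemma they
generate $\Lambda$.
\end{proof}

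\begin{remark}[Comparison of normalizations]
Let us check that this is the theorem as stated in \cite{Eisele}. The choice of an embedding of $\Lambda$ in $A$ that respects the
labels $\lambda$ is immaterial, by the Skolem-Noether theorem. The exponent matrices are specified there in three cases.
\begin{enumerate}
\item[(i)] For $p$-regular $\lambda$ they are the unique solution of
\[
m_{\mu\lambda}=0,\quad m_{\lambda\mu}=j^\lambda_\mu,\quad m_{\mu\nu}-m_{\nu\mu}=j^\lambda_\nu-j^\lambda_\mu,\quad
m_{\mu\nu}+m_{\nu\mu}\in\{1,2\}\ \ (\mu\neq\nu).
\]
The matrix \eqref{eq_exp} satisfies these conditions, since $j^\lambda_\lambda=0$ and $j^\lambda_\mu\in\{1,2\}$ for $\mu\neq\lambda$.
\item[(ii)] If $\lambda$ and $\lambda^\top$ are both $p$-singular, the matrix is $(0)$. So is ours, by Remark~\ref{textbook}(a) and
Corollaries~\ref{cor_layers} and~\ref{cor_middle}.
\item[(iii)] In the remaining case the matrix used is $m'_{\mu\nu}=m^{\lambda^\top}_{\mu^M\nu^M}$. The automorphism
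$g\mapsto\sign(g)g$ carries the $e_\mu$ to idempotents as in Lemma~\ref{lemma_idem} for the conjugate block. Pulling back the matrix
units of that block, we see that $m'$ is the exponent matrix of $\eps^\lambda\Lambda$ for another system of matrix units with the same
diagonal units. Two such systems differ by a diagonal conjugation, so $m'_{\mu\nu}=m^\lambda_{\mu\nu}+s_\nu-s_\mu$ for certain integers
$s_\mu$. Conjugating the component $\eps^\lambda A$ by $\sum_\mu p^{s_\mu}\eps^\lambda_{\mu\mu}$ replaces $m^\lambda$ by $m'$ in all generators.
\end{enumerate}
\end{remark}

Although the proof did not require it, one always has $j^\lambda_\mu=2$ for $\lambda=\mu^{M\top}$, by \cite[Theorem 4.8]{Fayers}.
So the numbers $j^\lambda_\mu$ are obtained by labelling the non-zero entries in each column of the decomposition matrix
$0,1,\dots,1,2$ from top to bottom.

\begin{example}
For the principal block of $\Z_3\Sym_6$ this gives the following table.
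\[
\begin{array}{cr|ccccc}
\lambda & d_\lambda & (6)&(5,1)&(4,1^2)&(3^2)&(3,2,1)\\ \hline
(6)     & 1  & 0&.&.&.&.\\
(5,1)   & 5  & 1&0&.&.&.\\
(4,1^2) & 10 & .&1&0&.&.\\
(3^2)   & 5  & .&1&.&0&.\\
(3,2,1) & 16 & 1&2&1&1&0\\
(3,1^3) & 10 & .&.&2&.&1\\
(2^3)   & 5  & 2&.&.&.&1\\
(2,1^4) & 5  & .&.&.&1&2\\
(1^6)   & 1  & .&.&.&2&.
\end{array}
\]
By Lemma~\ref{lemma_exp} and Theorem~\ref{thm_edges}, the adjacent pairs correspond to the six entries $j^\lambda_\mu=1$ in the first five rows.
For $\mu=(5,1)$ and $\nu=(4,1^2)$, say, we find $\eta=(3,2,1)$ and
\[
x_{\mu\nu}=\eps^\nu_{\mu\nu}+\eps^\eta_{\mu\nu},\qquad
x_{\nu\mu}=3\,\eps^\nu_{\nu\mu}-\tfrac{10}{16}\cdot3\,\eps^\eta_{\nu\mu}.
\]
\end{example}

\end{document}
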